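# Diversion of Flux Tubes by the String Network Formed in a Superconducting Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudaz, Srivastava and Varma proposed to detect the string network formed in a superconducting transition through its diversion of external flux tubes. They argued that half of the tubes are diverted whenever the network is denser than the tubes. We solve this problem in three dimensions, modelling intercommutation as random reconnection within cells. For two well separated bundles of $N$ tubes the diverted fraction is $g/(N+2g)$, where $g$ is a conductance of the network. The formula holds from a single tube up to tubes as dense as the network, with a proved error bound. The number of strings per cell need only grow as a power of the logarithm of the sample size. The value of one half is thus established for $N\ll g$, but it is lost at a field lower than predicted, by a factor of the order of the bundle separation divided by the cell size.

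## 1. INTRODUCTION

A transition that breaks a U(1) symmetry leaves behind a tangle of strings, because distant regions choose their phases independently [1,2]. Its standard model is that of Vachaspati and Vilenkin [3]: random phases determine which faces of a lattice are pierced, and the string ends in each cell are joined at random. Superconductors allow this picture to be tested for a gauge symmetry.

Rudaz, Srivastava and Varma (RSV) [4] proposed two such tests. The first measures the net flux through a film, and has been pursued experimentally [5] and theoretically [6]. The second probes the network in the bulk. Two bundles of external flux tubes cross the sample and intercommute with the Kibble strings, so that some tubes leave through the exit of the other bundle. Let $L_s$ and $L_{ext}$ be the lengths per unit volume of Kibble strings and of external tubes. RSV argued that about half of the tubes are diverted if $L_{ext}\ll L_s$, so that the field at which the effect saturates measures $L_s$. We know of no later calculation of this fraction.

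The difficulty is that a string is not a Markov walk, since it can never reuse a segment. Field theory predicts, without proof, that long vortex lines are Brownian and thoroughly mixed [7]. Rigorous work on vortex lines concerns their spatial extent [8]. Ohmic transport has been studied for the related mirror model, numerically and in a hierarchical version [9]. Most recently, Klippel [10] proved that the interchange process has infinite cycles in three dimensions, building on a proof of magnetization for the Heisenberg ferromagnet [11]. None of these results covers an applied flux.

Refs. [10,11] condition on the loops that avoid a given set, obtain a Markov walk, and close an induction with Nash's inequality. We follow the same strategy, and our Lemma 1 is a counterpart of their determinant identity. The additional problem here is that the closed loops carry a current. Showing that they are rare is not enough, because a small drift can dominate transport across a large sample. We control this current by a bound on the sizes of the loops.

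Section 2 states the model and the result. Sections 3 and 4 treat open strings and closed loops, and Section 5 completes the proof.

## 2. DIVERSION OF EXTERNAL FLUX TUBES

Divide a bar into cubic cells of side $r$, labelled by
$$1\le x_1,x_3\le W,\qquad -W<x_2<(\alpha+1)W,$$
with integers $W\ge2$ and $\alpha\ge1$. The regions $x_2\le0$ and $x_2\ge\alpha W$ are the *end cubes*, and $0\le x_2\le\alpha W$ is the *bridge*. A *link* is a pair of neighbouring cells. A piece of string crossing from cell $e^-$ to a neighbour $e^+$ is an *edge* $e$.

Like RSV, we take all Kibble strings to be closed. We assume only the following about them, for some $m$ and $\varepsilon$.

**(K1)** Every link carries between $(1-\varepsilon)m$ and $(1+\varepsilon)m$ edges in each direction.

**(K2)** The net string current is a sum of circulations around elementary squares of four cells, each of magnitude at most $\varepsilon m$.

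Put $\ell=\ln(mW)$. Enlarging $\varepsilon$ if necessary, we require
$$\varepsilon\ge\max(m^{-1/2},\ \ell^4/m).$$

The usual domain model has these properties. Place independent uniform phases on a cubic lattice of spacing $\xi=r/\nu$, set them to zero on the sample surface, and use the geodesic rule. A plaquette in the bulk is pierced in a given direction with probability $1/6$. This is the probability that three independent uniform steps in $(-\pi,\pi)$ sum to more than $\pi$. Hence $m=\nu^2/6=L_sr^2/6$, up to $O(\nu)$ for faces touching the surface.

Each phase changes the count on a face by at most four. McDiarmid's inequality [12] then gives (K1) with $\varepsilon=C\sqrt{\ell/m}$, except with probability $(mW)^{-10}$ for large $m$. The net flux through a face is the sum of the phase increments along its four sides, divided by $2\pi$. This gives (K2) with circulations at most $\nu/2$.

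Now add two oppositely directed bundles of $N$ straight tubes, parallel to the $x_1$ axis, in the regions $x_2<0$ and $x_2>\alpha W$. We allow $1\le N\le mW^2$. The tubes are evenly spread: any $\rho\times\rho$ square of columns contains at most $C_0(1+N\rho^2/W^2)$ of them, with $C_0$ fixed. Bundle $i$ enters at a set $A_i$ of *sources* and leaves at a set $B_i$ of *sinks*.

Intercommutation is modelled by joining the incoming to the outgoing ends of each cell by an independent, uniformly random bijection. We call the outcome a *wiring*. For $r=\xi$ this is the rule of Ref. [3]. Let $D$ count the strings that run from $A_1$ to $B_2$, and define
$$g=mW/\alpha .$$
This is the conductance of the bridge when each link has conductance $m$.

An idealized case suggests the answer. Suppose each end cube is perfectly mixed, and the bridge exchanges $g$ strings in each direction. If a fraction $p$ is diverted, flux balance gives $Np=g(1-2p)$, so $p=g/(N+2g)$. We prove that this is correct.

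**Theorem.** *There are constants $C$ and $C_\alpha$, the latter depending on $\alpha$, such that the following hold whenever $C_\alpha\varepsilon\le1$. The constants do not depend on $W$, $m$, $N$ or the Kibble network.*

*(a) The mean number of diverted tubes is*
$$\langle D\rangle=\frac{Ng}{N+2g}\,(1+\delta),\qquad |\delta|\le C\alpha^{-1/2}+C_\alpha\varepsilon. \tag{1}$$

*(b) For every separation $\alpha\ge1$,*
$$\left|\frac{\langle D\rangle}{N}-\frac12\right|\le C\sqrt{N/g}+C_\alpha\varepsilon,\qquad \langle D\rangle\le(1+C_\alpha\varepsilon)\,g. \tag{2}$$

*(c) The pairing of the $2N$ sources with the $2N$ sinks is within total variation distance $C_\alpha N^2/m$ of a uniform bijection.*

For the domain model $\varepsilon\to0$ as soon as $m\gg\ln^4W$, that is, $r/\xi\gg\ln^2W$. The bundles are separated by $S=\alpha Wr$, and $L_{ext}=N/(Wr)^2$. For well separated bundles Eq. (1) therefore reads
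$$\boxed{\ \frac{\langle D\rangle}{N}\simeq\frac{1}{2+6\,(S/r)\,L_{ext}/L_s}\ } \tag{3}$$

## 3. FOLLOWING THE OPEN STRINGS

A *network* consists of edges and terminals (sources and sinks) such that each cell $x$ has the same number $k(x)$ of incoming and outgoing ends. *Cutting* an edge $e$ replaces it by a sink at $e^-$ and a source at $e^+$.

Let $\mathcal L=\mathrm{diag}(k)-\mathcal A$, where $\mathcal A(x,y)$ counts the edges from $x$ to $y$, and put $G=\mathcal L^{-1}$. With $\nabla_ev=v(e^+)-v(e^-)$, the balance of ends gives
$$\langle v,\mathcal Lv\rangle=\tfrac12\sum_{\rm edges}(\nabla_ev)^2+\tfrac12\sum_{\rm terminals}v^2. \tag{4}$$
Expanding $G$ in powers of $\mathcal A$ shows that its entries are nonnegative and that cutting edges can only decrease them.

**Lemma 1.** *Choose a wiring uniformly among those with no closed loop, assuming one exists. The string from a given source in cell $x$ uses a given edge or sink leaving cell $y$ with probability $G(x,y)$.*

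*Proof.* The BEST theorem [13] states that a balanced directed graph has $t\prod(k-1)!$ Eulerian circuits. Here the product is over vertices, and $t$ is the determinant of the Laplacian with one vertex removed. Join all terminals to one extra vertex. With $\sigma$ sinks, each loop-free wiring extends to $(\sigma-1)!$ circuits. So there are $\det\mathcal L\prod_z(k(z)-1)!$ loop-free wirings.

Glue the given sink to the given source. This lowers $\mathcal L(y,x)$ by one and multiplies the determinant by $1-G(x,y)$. The wirings that remain loop-free are exactly those in which the string did not end at that sink. This proves the claim for sinks.

For an edge, cut it. The wirings in which the string uses the edge correspond bijectively to the loop-free wirings of the cut network in which it ends at the new sink. Their number is $\prod(k-1)!$ times the $(y,x)$ cofactor of the new matrix. Cutting changed only row $y$, so this cofactor is still $G(x,y)\det\mathcal L$. ∎

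Lemma 1 applies in two situations.

- In a uniform wiring, condition on all the closed loops. The rest is then a uniform loop-free wiring of the network with those loops deleted.
- Reveal in addition a piece of one string, forwards or backwards. The same holds after deleting that piece and making its ends terminals.

We therefore need bounds on $G$ that survive such deletions.

Distances are in the maximum norm. The norms $\|\nabla u\|_1$ and $\|\nabla u\|$ are the $\ell^1$ and $\ell^2$ norms over links, and $|\nabla u|(z)$ is the sum over the links at $z$. On a box $Q$, with $\bar u$ the mean of $u$, we use the standard potential estimate
$$|u(x)-\bar u|\le C\sum_{z\in Q}\frac{|\nabla u|(z)}{(1+|x-z|)^2}. \tag{5}$$
It follows by averaging over nearly straight lattice paths from $x$ to a uniformly chosen cell. The constant depends only on the ratios of the sides of $Q$. By Cauchy–Schwarz, every probability measure $\mu$ on $Q$ satisfies
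$$|\mu(u)-\bar u|^2\le C\,I(\mu)\,\|\nabla u\|^2,\qquad I(\mu)=\sum_{x,y}\frac{\mu(x)\mu(y)}{1+|x-y|}\le1. \tag{6}$$
Summing over dyadic distances gives $I\le C/W$ for the uniform measure on a layer, and $I\le C(1/W+1/N)$ for that on $B_i$. We also use the usual Poincaré, Sobolev and trace inequalities on a box. Until Section 5, constants may depend on $\alpha$.

We treat two classes of *parent* networks, each with a weight $\kappa$ and a bound $\Gamma$.

**Class I.** The whole sample, possibly with all edges entering one cell cut. If it has $\sigma$ sinks, put
$$\kappa(\rho)=\mathbf 1_{\rho=0},\qquad \Gamma(\rho)=C(1/m+1/\sigma).$$

**Class II.** Either the whole sample with $g/\alpha\le N\le mW$, or the bridge alone, with the edges entering and leaving it regarded as terminals. Put
$$\kappa(\rho)=(1+\rho)^{-2},\qquad \Gamma(\rho)=\frac{C\ell}{m(1+\rho)}.$$

In both classes $k\le Cm$. We set $\Gamma(\rho)=\Gamma(0)$ for $\rho<0$.

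The *load* at a cell $z$ of a set of edges is $\sum_e\kappa(|e^--z|)$. The *reduced load* of a closed loop keeps only the terms in which $|e^--z|$ is at most the diameter of the loop. Delete some closed loops and at most one path from a parent. Call the result *admissible* if the reduced loads of the loops and the load of the path total at most $m/4$ at every cell. Each link then retains at least $m/2$ edges in each direction that was not cut in the parent.

**Lemma 2.** *In an admissible network $G(x,y)\le\Gamma(|x-y|)$. The same holds after cutting further edges.*

*Proof for class I.* The function $v=G(\cdot,y)$ is largest at $y$, by the maximum principle. Equation (4) gives
$$v(y)\ge\tfrac m4\|\nabla v\|^2+\tfrac12\sum_{\rm sinks}v^2 .$$
By (6), $v(y)^2\le2v(z)^2+C\|\nabla v\|^2$ for every $z$. Averaging over the sinks yields $v(y)^2\le C(1/m+1/\sigma)\,v(y)$.

*Proof for class II.* The parent has at least $cmW$ sinks, and their normalized distribution has $I\le C/W$. The preceding argument gives $G\le C/m$, which suffices for $|x-y|<4\ell$. Moreover, (4), (6) and the Poincaré and Sobolev inequalities give
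$$\langle v,\mathcal Lv\rangle\ge cm\left(\|\nabla v\|^2+W^{-2}\|v\|^2\right)\ge c'm\|v\|_6^2. \tag{7}$$
The semigroup $p_t=\exp(-t\mathcal L)$ is positive and contracts both $\ell^1$ and $\ell^\infty$. Nash's argument [14], which requires no symmetry, then gives
$$p_t(x,y)\le C(mt)^{-3/2}. \tag{8}$$

We next bound the drift. Let $h$ vary by at most one across each link. For any function $u$ on the sample,
$$\sum_{e\ {\rm Kibble}}u(e^-)\nabla_eh=-m\sum_{\rm links}\nabla u\,\nabla h+O(\varepsilon m\|\nabla u\|_1). \tag{9}$$
To see this, write $u(e^-)=\frac12[u(e^-)+u(e^+)]-\frac12\nabla_eu$. By (K1), the last term gives the main term in (9), within the stated error. The first term contributes only through the net current. By (K2) it is a combination of sums around squares, with coefficients at most $\varepsilon m$. Each such sum vanishes for constant $u$, so it is bounded by a constant times the variation of $u$ around the square. Only squares on which $h$ is not constant contribute.

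Now let $\gamma$ be a closed loop, with reduced load $\Lambda_\gamma$. Since $\sum_{e\in\gamma}\nabla_eh=0$, we may subtract a constant from $u$. Enclose $\gamma$ in a box whose sides are its diameter, truncated to the parent. Applying (5) in this box gives
$$\Big|\sum_{e\in\gamma}u(e^-)\nabla_eh\Big|\le C\sum_z\Lambda_\gamma(z)\,|\nabla u|(z). \tag{10}$$

Any set of edges with load at most $Cm$ has at most $C'mW^2$ members. By (5), the sum of $|u(e^-)|$ over it is at most $C''m(\|\nabla u\|_1+\|u\|_1/W)$. This covers the deleted path. It also covers the tubes, whose load is at most $C(1+N/W)\le C'm$. For the bridge, extend $u$ by zero and bound the boundary terms by the trace inequality. Altogether, the edges of an admissible network satisfy
$$\Big|\sum_eu(e^-)\nabla_eh\Big|\le Cm\left(\|\nabla u\|_1+\|u\|_1/W\right). \tag{11}$$

We now use Davies' method [15], with $h=\pm x_i$ and $0\le\beta\le1$:
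$$\langle{\rm e}^{\beta h}v,\mathcal L\,{\rm e}^{-\beta h}v\rangle=\langle v,\mathcal Lv\rangle-\sum_ev(e^-)v(e^+)\left({\rm e}^{-\beta\nabla_eh}-1\right).$$
Expand the exponential, write $v(e^+)=v(e^-)+\nabla_ev$, and apply (11) to $u=v^2$. The last sum is at most
$$Cm\left(\beta\|v\|\,\|\nabla v\|+\beta\|v\|^2/W+\beta^2\|v\|^2\right)$$
in absolute value. By (7), the whole expression is at least $-C_1m\beta^2\|v\|^2$. Hence
$$p_t(x,y)\le\exp(C_1m\beta^2t-\beta|x-y|).$$

For $\rho=|x-y|\ge4\ell$, take $\beta=4\ell/\rho$ and $t_0=\rho^2/(16C_1m\ell)$. Then $p_t(x,y)\le(mW)^{-3}$ for $t\le t_0$. Using (8) for $t>t_0$, we find $G(x,y)=\int_0^\infty p_t\,dt\le C\sqrt\ell/(m\rho)$. ∎

## 4. CLOSED LOOPS INSIDE THE SAMPLE

We now show that deleting the closed loops of a random wiring leaves an admissible network. Choose $b\ge1$ so that, for all $x$ and $z$, it bounds both
$$\sum_yk(y)\,\Gamma(|x-y|)\,\kappa(|y-z|)\quad\text{and}\quad\sum_yk(y)\,\Gamma\!\left(\tfrac12|y-z|-1\right)\kappa(|y-z|), \tag{12}$$
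where $k$ refers to the parent. We may take $b=C(1+m/\sigma)$ in class I and $b=C\ell^2$ in class II.

**Lemma 3.** *Suppose $16000\,\ell^2b\le m$. Except with probability $(mW)^{-10}$, the total reduced load of all closed loops is at most $2000\,\ell^2b$ at every cell.*

Since $C_\alpha\varepsilon\le1$, the hypothesis holds in class II. It holds in class I if $\sigma\ge N_0:=C\ell^2$.

*Proof.* Cut all $M\le CmW^3$ edges, and glue them back one at a time in an independent, uniformly random order. When $n$ cuts remain, let $H_n$ be the closed loops already formed. Let $\mathcal F_n$ record these loops and the order of gluing so far.

Given $\mathcal F_n$, the rest of the wiring is uniform and loop-free, and the next edge $e$ is uniform among the $n$ cuts. Gluing $e$ creates a loop exactly when the string from the source $e$ ends at the sink $e$. We count $e$ as the first edge of that string.

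Put $J=100\ell b$. Call the step *regular* if $H_n$ has total reduced load at most $m/8$ everywhere. Call the string *light* if its load is at most $J$ everywhere. At a regular step, deleting a revealed piece of load at most $J+1$ leaves an admissible network. We need two estimates for such a step.

First, the string is almost always light. Reveal it edge by edge, stopping if its load exceeds $J$ anywhere. Until then, Lemmas 1 and 2 and the first sum in (12) bound the expected load still to be deposited at $z$ by $b$. One edge adds at most one. By Markov's inequality, each successive level $1+i(2b+1)$ is reached with conditional probability at most $1/2$. The probability of stopping because of a given cell $z$ is therefore at most $2^{-30\ell}$.

Second, large loops are rare. For any edge $f$ and any $R\ge0$,
$$P\big(\text{a light loop of diameter}\ge R\text{ through }f\text{ is created}\ \big|\ \mathcal F_n\big)\le\frac2n\,\Gamma\!\left(\tfrac R2-1\right). \tag{13}$$
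Such a loop visits a cell at distance at least $R/2$ from $e^-$. It does so either after or before traversing $f$.

In the first case, reveal the string forwards until it has traversed $f$ and stands at such a cell. Strings from different cuts are disjoint, so the one from $e$ contains $f$ with probability at most $1/n$. By Lemmas 1 and 2, it then returns to the sink $e$ with conditional probability at most $\Gamma(R/2)$.

In the second case, reveal backwards from the sink $e$ in the same way. The distant cell is at least $R/2-1$ from the source at $e^+$, so the bound is $\Gamma(R/2-1)/n$. This proves (13).

Let $X_n$ be the reduced load at $z$ of the new loop, if the step is regular and creates a light loop. Otherwise let $X_n=0$. Then $0\le X_n\le J$. Taking $R=|f^--z|$ in (13) and using the second sum in (12), we get
$$\sum_nE[X_n|\mathcal F_n]\le2b\sum_{n\le M}\frac1n\le J .$$
Since ${\rm e}^t\le1+2t$ on $[0,1]$, successive conditioning gives $E\exp(\sum_nX_n/J)\le{\rm e}^2$. Thus $\sum_nX_n\le20\ell J$, except with probability ${\rm e}^2(mW)^{-20}$.

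Take a union bound over cells and steps. Outside an event of probability $(mW)^{-10}$, every regular step has a light string, and $\sum_nX_n\le20\ell J\le m/8$ at every cell. The first step is regular, so by induction all steps are. Every closed loop is created at exactly one step, which proves the lemma. ∎

## 5. COUNTING THE DIVERTED STRINGS

From now on $C$ is independent of $\alpha$. The exceptional event in Lemma 3 changes the mean counts below by at most $CmW^2(mW)^{-10}$, which is absorbed in the error terms.

**A few tubes.** Choose a cell $o$ inside the bridge and cut all edges entering it. This is a class I network with $\sigma\ge m$. Let $q$ count the strings from $A_1\cup A_2$ that reach $B_1\cup B_2$ without entering $o$. Lemmas 1–3 give
$$\langle q\rangle\le C_\alpha N^2/m .$$

Fix the wiring outside $o$, which determines $q$. Permuting the first entrances to $o$ of the other $2N-q$ strings preserves the law of the wiring at $o$ and permutes their destinations. These strings are therefore matched uniformly with the remaining sinks. The pairing is exactly uniform when $q=0$, which proves (c).

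The conditional mean of $D$ is $N/2+O(q)$, so
$$\left|\langle D\rangle/N-\tfrac12\right|\le C_\alpha N/m .$$
For $N\le N_0$, both this error and $N/g$ are at most $C_\alpha\varepsilon$. This proves (1) and the first part of (2) in that range.

**Many tubes.** Let $N>N_0$. Condition on the closed loops, assume the conclusion of Lemma 3, and delete them. In the remaining network set
$$u(x)=\sum_{a\in A_1}G(x_a,x),$$
where $x_a$ is the cell of the source $a$. By Lemma 1, $u(x)\in[0,1]$ is the probability that a given edge or sink leaving $x$ belongs to a string from $A_1$. If $d$ is the conditional mean of $D$, then
$$\sum_{B_2}u=d,\qquad\sum_{B_1}u=N-d .$$
Let $\Delta$ be the average of $u$ on the layer $x_2=0$ minus its average on the layer $x_2=\alpha W$. We derive three relations between $d$ and $\Delta$.

By the definition of $u$, we have $\langle u,\mathcal Lu\rangle=\sum_{A_1}u$. Equation (4), the inequality $2u-u^2\le1$, and Cauchy–Schwarz give
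$$\sum_e(\nabla_eu)^2\le N-\sum_{B_1}u^2\le N-\frac{(N-d)^2}{N}\le2d .$$
Cauchy–Schwarz along the columns of the bridge gives $g\Delta^2\le m\|\nabla u\|^2$. Each link retains at least $m/2$ edges in each direction. When $N\ge m$, it retains at least $(1-C_\alpha\varepsilon)m$, by Lemma 3. Therefore
$$g\Delta^2\le m\|\nabla u\|^2\le\begin{cases}2d&\text{always},\\(1+C_\alpha\varepsilon)\,d&\text{if }N\ge m.\end{cases} \tag{14}$$

Next apply (6) in each end cube, comparing the average over its sinks with the average over its innermost layer. With (14) and $d\le N$, this gives
$$\left|1-\frac{2d}N-\Delta\right|\le C\left(\frac d{mW}+\frac1m\right)^{1/2}. \tag{15}$$

For the third relation, suppose the network is of class II. Let $h=x_2/(\alpha W)$ on the bridge, with $h$ constant on each end cube. Along a string from $A_1$, the increments of $h$ add up to one if the string is diverted and to zero otherwise. Hence
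$$d=\sum_eu(e^-)\nabla_eh,$$
where the sum is over Kibble edges and tube edges, less the closed loops.

The tubes contribute nothing. The main term of (9) telescopes to $g\Delta$. By (10) and Lemma 3, the loops contribute at most $C_\alpha\ell^4\|\nabla u\|_1/W$, and $\ell^4\le\varepsilon m$. Finally $\|\nabla u\|_1\le C_\alpha W^{3/2}\sqrt{d/m}$ by (14). We conclude that
$$|d-g\Delta|\le C_\alpha\varepsilon\sqrt{gd}. \tag{16}$$
Since $|\Delta|\le1$, this implies $d\le(1+C_\alpha\varepsilon)g$.

Equations (14) and (16) also hold for the bridge alone. There $A_1,B_1$ are the terminals on its first layer and $B_2$ the sinks on its last. The sets $A_1$ and $B_1$ have equal size, because the Kibble strings are closed. The mean number of strings crossing the bridge in one direction is thus at most $(1+C_\alpha\varepsilon)g$. Every diverted string contains its own such crossing. This proves the second part of (2) for all $N$.

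It remains to combine these relations in three ranges.

For $N_0<N\le g$, use $d\le N$ in (14) and (15). They give $|1-2d/N|\le C\sqrt{N/g}+C\varepsilon$. This completes (2), whose first part is trivial for $N>g$. It also proves (1) for $N\le g/\alpha$.

For $g/\alpha\le N\le mW$, the sample is of class II, and (16) gives $d\le2g$. The right side of (15) is then at most $C(\alpha^{-1/2}+\varepsilon)$. Substituting (15) into (16) gives
$$d=g\,(1-2d/N)+g\,O(\alpha^{-1/2}+C_\alpha\varepsilon).$$
Solving for $d$ gives (1).

For $N\ge mW=\alpha g$, we have $Ng/(N+2g)=g\,(1+O(1/\alpha))$, so the upper bound in (1) follows from (2). For the lower bound we may assume $d\le g$. Then (15) gives $\Delta\ge1-C(\alpha^{-1/2}+\varepsilon)$, and (14) gives $d\ge g\,(1-C'\alpha^{-1/2}-C_\alpha\varepsilon)$. The theorem is proved. ∎

A known inequality also controls the scatter between runs. In a network of independent two-way switches, the probability that several given inputs all end in one set of outputs is at most the product of the separate probabilities (Lemma 2.1 of Ref. [10]). A uniform bijection can be built from such switches [16]. Hence
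$${\rm Var}\,D\le\langle D\rangle\left(1-\langle D\rangle/N\right),$$
and a single run determines $\langle D\rangle$ to small relative error when $N$ and $g$ are both large.

## 6. CONCLUSIONS

We have obtained the diverted fraction over the whole range of applied flux. The value of one half suggested by RSV is correct in weak fields, and for a few tubes the entire pairing is uniformly random.

The condition $L_{ext}\ll L_s$, however, is not sufficient. A tube can forget its direction within a few cells, while the flux of its bundle still carries it to the original exit. Diversion requires transport across the separation $S$, which the conductance $g$ limits. For example, at $L_{ext}/L_s=(r/S)^{1/2}$ the tubes are far more dilute than the network, yet Eq. (2) shows that the diverted fraction vanishes as $S/r$ grows.

This changes the calibration of the experiment. By Eq. (3), the fraction falls to one quarter at
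$$L_{ext}=\frac{r}{3S}\,L_s .$$
Identifying this tube density with $L_s$ would underestimate the string density by the factor $3S/r$. A plot of $N/\langle D\rangle$ against $L_{ext}$ should be a straight line with intercept $2$ and slope $6S/(rL_s)$. The experiment thus measures $rL_s$, and the dependence on $S$ provides a check.

The theorem has two main limitations. It assumes uniform reconnection within cells, with $m\gg\ln^4W$, and so does not cover single-domain cells, $r=\xi$. It also describes the connectivity of the dense network, and not the later shrinking of the strings. RSV assume that this connectivity survives. If reconnection stays efficient while the network thins, Eq. (2) suggests that the diverted number will fall along with $g$. We have not proved this, and settling it requires a dynamical treatment.
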